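# Minimum degrees of minimal Ramsey hypergraphs are polynomial in Ramsey numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_{k,1}(K_t^{(3)})$ be the smallest minimum degree of a minimal $k$-Ramsey hypergraph for $K_t^{(3)}$, and let $R$ be the $k$-colour Ramsey number of the graph $K_{t-1}$. Clemens and Person proved that $\binom R2\le s_{k,1}(K_t^{(3)})\le k^{20kt^4}$ and asked for the order of the exponent when $k=2$. We prove that $s_{k,1}(K_t^{(3)})\le R^{4+O(\log t/t)}$, uniformly in $k$. In particular, $s_{k,1}(K_t^{(3)})=2^{\Theta(t)}$ for every fixed $k$, which answers their question. We also prove a corresponding result in every higher uniformity.

## 1. Introduction

An *$r$-graph* is an $r$-uniform hypergraph, and $K_t^{(r)}$ is the complete $r$-graph on $t$ vertices. An $r$-graph is *$k$-Ramsey* for $K_t^{(r)}$ if every $k$-colouring of its edges contains a monochromatic $K_t^{(r)}$. It is *minimal* if no proper subhypergraph has this property. Let $R_k^{(r)}(t)$ be the least $n$ for which $K_n^{(r)}$ is $k$-Ramsey for $K_t^{(r)}$, and write $R_k(t)=R_k^{(2)}(t)$.

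The *degree* of a set of vertices is the number of edges containing it. Following [5], let $s_{k,1}(K_t^{(r)})$ be the smallest degree of a vertex in any minimal $k$-Ramsey $r$-graph for $K_t^{(r)}$. Let $s'_{k,\ell}(K_t^{(r)})$ be the smallest positive degree of an $\ell$-set in such an $r$-graph. Minimal Ramsey hypergraphs have no isolated vertices, so $s'_{k,1}=s_{k,1}$.

### Previous results

For graphs, Burr, Erdős and Lovász [4] proved that $s_{2,1}(K_t^{(2)})=(t-1)^2$. The multicolour graph problem has since been studied extensively; see [2, 3, 9, 11].

Clemens and Person [5] began the study of the hypergraph problem. They proved that, for all $k\ge2$ and $t\ge4$,
$$
\binom{R_k(t-1)}2\le s_{k,1}(K_t^{(3)})\le k^{20kt^4}. \tag{1}
$$
For two colours, this places the parameter between $2^{(1-o(1))t}$ and $2^{40t^4}$. They asked for the right order of the exponent and left uniformities $r\ge4$ for future work. To our knowledge, (1) has not been improved, and no corresponding result is known for $r\ge 4$.

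### New results

We show that the lower bound in (1) is correct up to a bounded power, for all $k$ and $t$ simultaneously.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $k\ge2$ and $t\ge4$, with $R=R_k(t-1)$,*
$$
s_{k,1}(K_t^{(3)})\le \min\left\{k^{100k}\,t^8R^4,\ \ R^{\,4+C(\log t)/t}\right\}.
$$

Together with (1), this gives
$$
\log s_{k,1}(K_t^{(3)})=\Theta\big(\log R_k(t-1)\big)
$$
with absolute implied constants. The classical bounds $2^{m/2}\le R_k(m)\le k^{k(m-1)}$ (see [10]) give two explicit consequences.

* For all $k\ge2$ and $t\ge4$, the upper bound $k^{20kt^4}$ in (1) can be replaced by $k^{30kt}$.
* For fixed $k$, we have $s_{k,1}(K_t^{(3)})=2^{\Theta(t)}$. In particular,
$$2^{(1-o(1))t}\le s_{2,1}(K_t^{(3)})\le 2^{(8+o(1))t}.$$

The method works in every uniformity, and also for degrees of larger sets.

**Theorem 2.** *Let $k\ge2$, $t>r\ge3$ and $1\le\ell\le r-2$. Put $u=r-\ell$, $m=t-\ell$ and $R=R_k^{(u)}(m)$. Then*
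$$
\binom R2\Big/\binom u2\ \le\ s'_{k,\ell}(K_t^{(r)})\ \le\ R^{\,u^2+C_u(\log m)/m},
$$
*where $C_u$ depends only on $u$.*

Thus, for fixed $r$, the parameter $s_{k,1}(K_t^{(r)})$ is polynomially equivalent to $R_k^{(r-1)}(t-1)$. For example, let $\mathrm{tw}_1(x)=x$ and $\mathrm{tw}_{i+1}(x)=2^{\mathrm{tw}_i(x)}$. The Erdős–Rado and Erdős–Hajnal bounds on hypergraph Ramsey numbers (see [10]) then give $s_{k,1}(K_t^{(r)})=\mathrm{tw}_{r-1}(\Theta(t))$ for all fixed $r\ge3$ and $k\ge4$.

### The approach

As in [5], we need a small coloured hypergraph whose colouring cannot be extended to one further vertex without creating a monochromatic clique.

**Definition.** Let $k\ge2$ and $m>u\ge2$. A *$(k,u,m)$-pattern* on a set $V$ consists of pairwise edge-disjoint $(u+1)$-graphs $H_1,\dots,H_k$ on $V$ with the following properties.

* **(P1)** No $H_c$ contains $K_{m+1}^{(u+1)}$.
* **(P2)** For every colouring $\psi:\binom Vu\to[k]$, there are a colour $c$ and an $m$-set $M\subseteq V$ such that all $u$-subsets of $M$ have colour $c$ and all $(u+1)$-subsets of $M$ are edges of $H_c$.

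Clemens and Person obtained patterns from binomial random hypergraphs. We instead take a system of blocks, any two of which share at most $u$ points, and place random complete $m$-partite hypergraphs inside each block. Random multipartite graphs inside the lines of a geometry were used by Dudek and Rödl [6], and for the graph version of our problem in [2, 9, 11].

Our blocks are somewhat larger than the Ramsey number, so every block contains many monochromatic cliques, whatever $\psi$ is. Lemma 3 shows that a single block therefore fails to witness (P2) with exponentially small probability. This permits a union bound over all $\psi$. Lemma 4 shows that a forbidden clique spread over several blocks requires quadratically many independent events, which gives (P1).

Sections 2 and 3 construct the patterns. Section 4 constructs signal senders in every uniformity, and Section 5 deduces the theorems.

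## 2. Two lemmas

We use Janson's inequality [12, Theorem 2.14] in the following form. Keep each element of a finite set independently with probability $p$. For a finite indexed family $(W_i)_{i\in I}$ of nonempty subsets, put
$$
\mu=\sum_i p^{|W_i|},\qquad \overline\Delta=\sum_{(i,j):\,W_i\cap W_j\ne\emptyset}p^{|W_i\cup W_j|},
$$
where the second sum includes the terms $i=j$. Then the probability that no $W_i$ is kept entirely is at most $\exp(-\mu^2/(2\overline\Delta))$. Repetitions among the $W_i$ are allowed, since one may add to each $W_i$ a private element that is kept with probability one.

**Lemma 3.** *Let $m>u\ge2$ and $d\ge k\ge2$ be integers, and put $R=R_k^{(u)}(m)$. Let $B$ be a set of size $2dmR$, and fix a colouring $\psi:\binom Bu\to[k]$. Give each $x\in B$ an independent, uniformly random label $(\alpha(x),\beta(x))\in[d]\times[m]$.*

*With probability at least $1-e^{-R/(4m)}$, there are $c\in[k]$ and an $m$-set $M\subseteq B$ such that $\psi\equiv c$ on $\binom Mu$, $\alpha\equiv c$ on $M$, and $\beta$ is injective on $M$.*

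*Proof.* Put $p=1/(dm)=2R/|B|$ and $h=\lceil R/m\rceil$. Every $R$-subset of $B$ contains a monochromatic $m$-set. In each $2R$-set $U\subseteq B$ we can therefore greedily choose disjoint monochromatic $m$-sets $M_{U,1},\dots,M_{U,h}$. Let $c_{U,j}$ be the colour of $M_{U,j}$.

Let $I$ be the set of triples $i=(U,j,\sigma)$, where $U\in\binom B{2R}$, $j\in[h]$, and $\sigma:M_{U,j}\to[m]$ is a bijection. Define
$$
W_i=\{(x,c_{U,j},\sigma(x)):x\in M_{U,j}\}\ \subseteq\ B\times[d]\times[m].
$$
Call a subset of $B\times[d]\times[m]$ *successful* if it contains some $W_i$. It suffices to show that $\{(x,\alpha(x),\beta(x)):x\in B\}$ is successful with the stated probability.

*Step 1: reduction to independent elements.* Consider a second model, in which each element of $B\times[d]\times[m]$ is kept independently with probability $p$. In this model a point may receive any number of labels. We claim that success is at most as likely in the second model as in the original one.

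We change the model at one point $x$ at a time, as in McDiarmid's coupling [13]. Condition on the labels of all other points. Each $W_i$ has at most one element with first coordinate $x$. Hence either success is already certain, or there is a set $\Lambda\subseteq[d]\times[m]$ such that success occurs exactly when $x$ receives a label in $\Lambda$. This has probability $p|\Lambda|$ in the original model and $1-(1-p)^{|\Lambda|}\le p|\Lambda|$ in the second. The claim follows.

*Step 2: the second model.* Let $W,W'$ be the members of the family with two independent, uniformly random indices. Let $Z$ be a fixed subset of some $W_i$, of size $z\ge1$. Then
$$
\mathbb P(Z\subseteq W')\le p^z\cdot\frac1h\cdot\frac{(m-z)!}{m!}. \tag{2}
$$
Indeed, let $(U,j,\sigma)$ be the index of $W'$. The $z$ points underlying $Z$ lie in $U$ with probability at most $(2R/|B|)^z=p^z$. Given $U$, at most one of the $h$ sets $M_{U,j}$ contains them. Given such a $j$, the bijection $\sigma$ takes the prescribed values on them with probability $(m-z)!/m!$.

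We combine this spread condition with Janson's inequality, as in [1]. Since $\mu=|I|p^m$, inequality (2) gives
$$
\begin{aligned}
\frac{\overline\Delta}{\mu^2}
&=\mathbb E\left[p^{-|W\cap W'|}\mathbf 1_{\{W\cap W'\neq\emptyset\}}\right]
\le \max_{i\in I}\sum_{\emptyset\ne Z\subseteq W_i}p^{-|Z|}\,\mathbb P(Z\subseteq W')\\
&\le\frac1h\sum_{z=1}^m\binom mz\frac{(m-z)!}{m!}
=\frac1h\sum_{z=1}^m\frac1{z!}<\frac2h.
\end{aligned}
$$
The failure probability is therefore at most $e^{-h/4}\le e^{-R/(4m)}$. ∎

The next lemma is a standard extension of the de Bruijn–Erdős theorem.

**Lemma 4.** *Let $m>u\ge2$. Let $\mathcal L$ be a family of proper subsets of an $m$-set $X$, each of size at least $u$. If every $u$-subset of $X$ lies in exactly one member of $\mathcal L$, then $|\mathcal L|\ge m$.*

*Proof.* The case $u=2$ is the de Bruijn–Erdős theorem [7]. For $u>2$, choose $L\in\mathcal L$ and $w\in X\setminus L$. The sets $L'\setminus\{w\}$ with $w\in L'\in\mathcal L$ satisfy the hypothesis on $X\setminus\{w\}$ with parameters $m-1$ and $u-1$. By induction, at least $m-1$ members of $\mathcal L$ contain $w$, and $L$ is a further member. ∎

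## 3. Small patterns

**Proposition 5.** *Let $k,u\ge2$ and $m\ge u+2$. Put*
$$
R=R_k^{(u)}(m),\qquad Q=4k^2(2m)^{u+2}R^u,\qquad d=\max\left\{k,\left\lceil Q^{1/(m-u-1)}\right\rceil\right\}.
$$
*There is a $(k,u,m)$-pattern on at most $Qd^{u+1}/k$ vertices.*

*Proof.* Put $b=2dmR$. By Bertrand's postulate, there is a prime $q$ with
$$
4mkb^u/R\le q\le 8mkb^u/R. \tag{3}
$$
Since $u\ge2$ and $b\ge R$, we have $q\ge b$. Choose $X\subseteq\mathbb F_q$ of size $b$, and put $V=X\times\mathbb F_q$ and $n=|V|=bq$. By (3) and the choice of $d$,
$$
n\le \frac{8mkb^{u+1}}R=\frac{Qd^{u+1}}k\le\frac{d^m}k. \tag{4}
$$

A *block* is a set $\{(x,f(x)):x\in X\}$, where $f$ is a polynomial over $\mathbb F_q$ of degree at most $u$. There are $q^{u+1}$ blocks, each of size $b$. Two distinct blocks share at most $u$ points.

Independently for every block $B$ and every $v\in B$, choose a uniformly random label
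$$
(\alpha_B(v),\beta_B(v))\in[d]\times[m].
$$
For $c\in[k]$, declare a $(u+1)$-set $e$ to be an edge of $H_c$ if it lies in a block $B$ such that $\alpha_B\equiv c$ on $e$ and $\beta_B$ is injective on $e$. Each $(u+1)$-set lies in at most one block, so $H_1,\dots,H_k$ are edge-disjoint.

*Property (P2).* Fix $\psi:\binom Vu\to[k]$. By Lemma 3, each block contains a set $M$ as in (P2) with probability at least $1-e^{-R/(4m)}$. The labellings of different blocks are independent. By (3), the probability that (P2) fails for $\psi$ is at most
$$
\exp\left(-\frac{q^{u+1}R}{4m}\right)\le\exp(-kq^ub^u)=\exp(-kn^u).
$$
There are at most $k^{n^u}$ colourings $\psi$, and $k-\ln k\ge1$. Hence (P2) fails with probability at most $e^{-n^u}<1/2$.

*Property (P1).* Fix $c\in[k]$ and an $(m+1)$-set $T\subseteq V$. We bound the probability that $T$ spans a clique in $H_c$. We may assume that every $(u+1)$-subset of $T$ lies in a block, since otherwise this probability is zero.

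Suppose first that $T$ lies in a block $B$. Two points of $T$ have the same value of $\beta_B$. A $(u+1)$-subset of $T$ containing both lies in no block other than $B$, so it is not an edge. Thus $T$ does not span a clique.

Now suppose that $T$ lies in no block. Call a block *active* if it contains at least $u+1$ points of $T$. This notion does not depend on the labels. For each $v\in T$, the sets
$$
(B\cap T)\setminus\{v\},\qquad B\text{ active},\ v\in B,
$$
satisfy the hypothesis of Lemma 4 on $T\setminus\{v\}$. So $v$ lies in at least $m$ active blocks. There are therefore at least $m(m+1)$ pairs $(B,v)$ with $B$ active and $v\in B\cap T$.

If $T$ spans a clique in $H_c$, then $\alpha_B(v)=c$ for each of these pairs. This has probability at most $d^{-m(m+1)}$. By (4), the probability that (P1) fails is at most
$$
k\binom n{m+1}d^{-m(m+1)}\le\frac{k}{(m+1)!}\left(\frac n{d^m}\right)^{m+1}<\frac12.
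$$
Thus (P1) and (P2) hold simultaneously with positive probability. ∎

In the remaining case $m=u+1$, a deletion argument of the kind used in [5] suffices.

**Proposition 6.** *Let $k,u\ge2$, $m=u+1$ and $R=R_k^{(u)}(m)$. There is a $(k,u,m)$-pattern on $(8kR^m)^2$ vertices.*

*Proof.* Put $Q=8kR^m$ and $n=Q^2$. Independently assign each $m$-subset of $[n]$ to at most one of $H'_1,\dots,H'_k$, choosing each $H_c'$ with probability $p=1/Q=Q/n$.

Fix $\psi:\binom{[n]}u\to[k]$. Every $R$-set contains a monochromatic $m$-set. By double counting, there are at least $\binom nm/\binom Rm\ge(n/R)^m$ monochromatic $m$-sets. Call one a *witness* if it is assigned to $H'_c$, where $c$ is its colour.

The number of witnesses is binomial with mean $\mu\ge p(n/R)^m=8kn^u$. By Chernoff's inequality, it is at most $\mu/2$ with probability at most $e^{-\mu/8}\le e^{-kn^u}$. A union bound shows that, with probability greater than $1/2$, every $\psi$ has more than $4kn^u$ witnesses.

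The expected total number of copies of $K_{m+1}^{(m)}$ in $H'_1,\dots,H_k'$ is at most
$$
k(np)^{m+1}=kQ^{u+2}\le kQ^{2u}=kn^u.
$$
By Markov's inequality, there are at most $4kn^u$ copies with probability at least $3/4$. Fix an outcome with both properties and delete one edge from each copy. Then (P1) holds, and every $\psi$ retains a witness, so (P2) holds too. ∎

## 4. Prescribing colourings in every uniformity

Fix $k\ge2$ and $t>r\ge3$. Call a $k$-colouring of the edges of an $r$-graph *good* if it has no monochromatic $K_t^{(r)}$. Two vertices are *adjacent* if they lie in a common edge. We write $S+x$ for $S\cup\{x\}$.

For $r=3$, the next proposition is essentially the gadget theorem of Clemens and Person [5]. We adapt their argument, which builds on the signal senders of [4], to all $r$.

**Proposition 7.** *Let $H$ be an $r$-graph with a good colouring $\chi$. There is an $r$-graph $H^*\supseteq H$ such that:*

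1. *$H^*$ has a good colouring;*
2. *every good colouring of $H^*$ agrees with $\chi$ on $H$, up to a permutation of the colours;*
3. *for every edge $e$ of $H^*$, the set $e\cap V(H)$ is empty or is contained in an edge of $H$.*

*Proof.* We begin with an observation about gluing. Let $F_0,F_1,\dots,F_N$ be $r$-graphs, and call $F_0$ the *base*. Suppose that the sets $V(F_j)\setminus V(F_0)$ are pairwise disjoint, and that for each $j$ the hypergraphs $F_j$ and $F_0$ induce the same edges on their common vertex set.

Then every $F_j$, including $F_0$, is induced in the union. Moreover, every $K_t^{(r)}$ in the union lies in a single $F_j$. Indeed, if it has a vertex in $V(F_j)\setminus V(F_0)$, then all its other vertices are adjacent to that vertex and so lie in $V(F_j)$. Otherwise it lies in the base. Consequently, good colourings of $F_0,\dots,F_N$ that agree on common edges combine to a good colouring of the union. We call this the *gluing observation*.

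**Step 1: forcing different colours.** We construct an $r$-graph $D$ with an $(r-1)$-set $S$, nonadjacent vertices $x,y$, and edges $S+x$ and $S+y$. It will have a good colouring, and these two edges will have different colours in every good colouring.

Take a minimal $k$-Ramsey $r$-graph for $K_t^{(r)}$ and delete an edge $e_0$, obtaining $F$. Fix an $(r-1)$-set $S\subset e_0$. List the edges of $F$ containing $S$ as $S+z_1,\dots,S+z_a$, and let
$$
\mathcal P=\{(\varphi(S+z_1),\dots,\varphi(S+z_a)):\varphi\text{ is a good colouring of }F\}.
$$
By minimality, $\mathcal P$ is nonempty. Every vector in $\mathcal P$ uses all $k$ colours. Otherwise we could give $e_0$ a missing colour, and the colouring would remain good, because every $K_t^{(r)}$ containing $e_0$ has another edge containing $S$. In particular, $a\ge2$ and $\mathcal P$ contains no constant vector.

By a theorem of Erdős and Hajnal [8], there is an $a$-graph $J$ with no Berge cycle of length two or three, such that every $k$-colouring of its vertices has a monochromatic edge. Order the vertices within each edge arbitrarily. Call a vertex colouring *admissible* if the colour vector of every edge lies in $\mathcal P$. Then $J$ has no admissible colouring. By deleting edges, we may assume that $J$ is edge-minimal with this property.

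Choose an edge of $J$ and, within this edge only, replace its vertices one at a time by new vertices. At the end, this edge is disjoint from all others, so an admissible colouring exists. Let $J'$ be the first hypergraph in the sequence that has an admissible colouring, and suppose it was obtained by replacing $x$ with $y$.

Every admissible colouring of $J'$ gives $x$ and $y$ different colours, since otherwise the preceding hypergraph would have an admissible colouring. In particular, neither vertex is isolated. No edge of $J'$ contains both, and $J'$ still has no cycle of length two or three. Discard any isolated vertices of $J'$.

Take $V(J')$ disjoint from $S$. For each ordered edge $f=(w_1,\dots,w_a)$ of $J'$, take a copy $F_f$ of $F$ in which $S$ is fixed, $z_i$ is identified with $w_i$, and all other vertices are private to that copy. Let $D$ be the union of these copies. Two copies share only $S$ and at most one further vertex $w$, in which case both contain the edge $S+w$. Thus each copy is induced in $D$.

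Every $K_t^{(r)}$ in $D$ lies in one copy. This is clear if it contains a private vertex. Otherwise its vertices outside $S$ are pairwise adjacent in $J'$, and they lie in a single edge of $J'$ because $J'$ has no cycle of length two or three.

It follows that the maps $w\mapsto\varphi(S+w)$, for good colourings $\varphi$ of $D$, are exactly the admissible colourings of $J'$. Hence $D$ has the required properties. By permuting colours, we can prescribe any two distinct colours on $S+x$ and $S+y$. Since $x$ and $y$ are nonadjacent, these are the only edges of $D$ inside $S\cup\{x,y\}$.

**Step 2: forcing equal colours.** Take a base with edges $S+w_0,\dots,S+w_k$. For each pair $\{i,j\}\subseteq\{0,\dots,k\}$ other than $\{0,k\}$, attach a copy of $D$ by identifying $(S,x,y)$ with $(S,w_i,w_j)$. Here and below, all other vertices of an attached copy are new. Call the result $D^+$.

Colour $S+w_i$ with colour $i$ for $1\le i\le k$, and colour $S+w_0$ with colour $k$. By the gluing observation, this extends to a good colouring of $D^+$.

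In every good colouring of $D^+$, the edges $S+w_1,\dots,S+w_k$ have distinct colours, as do $S+w_0,\dots,S+w_{k-1}$. Thus $S+w_0$ and $S+w_k$ have the same colour. They are the only edges of $D^+$ inside $S\cup\{w_0,w_k\}$.

**Step 3: forcing equal colours on disjoint edges.** Take a base with vertices $v_1,\dots,v_{3r}$ and edges
$$
g_i=\{v_i,\dots,v_{i+r-1}\},\qquad 1\le i\le2r+1.
$$
For each $i\le2r$, attach a copy of $D^+$ by identifying $(S,w_0,w_k)$ with $(g_i\cap g_{i+1},v_i,v_{i+r})$. Call the result $L$, and call $g_1$ and $g_{2r+1}$ its *ends*.

By the gluing observation, every constant colouring of the base extends to a good colouring of $L$. In every good colouring of $L$, the ends have the same colour. The ends are disjoint, and they are the only edges of $L$ inside their union.

**Step 4: prescribing $\chi$.** Take as base the disjoint union of $H$ and $D^+$. For each edge $g$ of $H$, attach a copy of $L$ by identifying its ends with $g$ and $S+w_{\chi(g)}$. Call the result $H^*$.

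Colour $H$ by $\chi$ and colour $D^+$ as in Step 2. By the gluing observation, this extends to a good colouring of $H^*$, which proves assertion 1. In every good colouring, the edges $S+w_1,\dots,S+w_k$ have distinct colours, and each $g\in E(H)$ has the colour of $S+w_{\chi(g)}$. This proves assertion 2. Assertion 3 holds because each copy of $L$ meets $V(H)$ in exactly one edge of $H$. ∎

## 5. Proofs of the theorems

**Lemma 8.** *Let $k,t,r,\ell,u,m$ be as in Theorem 2. If there is a $(k,u,m)$-pattern on $n$ vertices, then $s'_{k,\ell}(K_t^{(r)})\le\binom nu$.*

*Proof.* Let $H_1,\dots,H_k$ be a pattern on $V$, and let $A$ be a set of $\ell$ new vertices. Define an $r$-graph $H$ on $A\cup V$, with a colouring $\chi$, as follows. An $r$-set $e$ is an edge of colour $c$ if $A\not\subseteq e$ and all $(u+1)$-subsets of $e\cap V$ are edges of $H_c$. The condition $A\not\subseteq e$ implies $|e\cap V|\ge u+1$, so the colour is well defined.

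The colouring $\chi$ is good. Indeed, suppose that a $t$-set $T$ spans a clique of colour $c$. No edge contains $A$, so $A\not\subseteq T$ and $|T\cap V|\ge m+1$. Every $(u+1)$-subset of $T\cap V$ extends to an $r$-subset of $T$, and is therefore an edge of $H_c$. This contradicts (P1).

Let $H^*$ be given by Proposition 7. No edge of $H^*$ contains $A$. Form $G$ from $H^*$ by adding the edges $A\cup f$ for all $f\in\binom Vu$. Then $A$ has degree $\binom nu$ in $G$.

Suppose that $G$ has a good colouring $\varphi$. After permuting colours, we may assume that $\varphi$ agrees with $\chi$ on $H$. Apply (P2) to $\psi(f)=\varphi(A\cup f)$, obtaining a colour $c$ and an $m$-set $M$. Every $r$-subset of the $t$-set $A\cup M$ is then an edge of colour $c$. For subsets containing $A$ this follows from the definition of $\psi$, and for the others it follows from the definition of $\chi$. This is a contradiction.

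Thus $G$ is $k$-Ramsey for $K_t^{(r)}$, while $H^*$ is not. Any minimal Ramsey subhypergraph of $G$ therefore contains an edge through $A$. In it, $A$ has positive degree at most $\binom nu$. ∎

**Proof of Theorem 2.** *Lower bound.* Let $A$ be an $\ell$-set of positive degree in a minimal Ramsey $r$-graph $G$. Its *link* is the $u$-graph with edges $e\setminus A$, where $A\subseteq e\in E(G)$.

By minimality, the edges not containing $A$ have a good colouring. If the link had a $k$-colouring with no monochromatic $K_m^{(u)}$, the two colourings would combine to a good colouring of $G$. So the link is $k$-Ramsey for $K_m^{(u)}$.

Let $\Gamma$ be the graph of adjacent pairs in the link. A proper vertex colouring of $\Gamma$ with $R-1$ colours would give a homomorphism from the link to $K_{R-1}^{(u)}$ that is injective on every clique. Pulling back a $k$-colouring of $K_{R-1}^{(u)}$ with no monochromatic $K_m^{(u)}$ would contradict the Ramsey property of the link. Thus $\Gamma$ has chromatic number at least $R$, and
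$$
\binom u2\deg(A)\ge |E(\Gamma)|\ge\binom R2.
$$

*Upper bound.* A uniformly random $k$-colouring of $K_R^{(u)}$ always contains a monochromatic $m$-set. Taking expectations gives $\binom Rm k^{1-\binom mu}\ge1$, and hence
$$
R^m\ge k^{\binom mu-1}. \tag{5}
$$

If $m=u+1$, then (5) gives $R\ge k^{1/2}$. Proposition 6 provides a pattern on $R^{O_u(1)}$ vertices. Since $m$ depends only on $u$ in this case, Lemma 8 gives the required bound for a suitable $C_u$.

If $m\ge u+2$, then $\binom mu-1\ge\binom m2-1\ge m^2/4$, so $R\ge k^{m/4}\ge2^{m/4}$. The parameters in Proposition 5 therefore satisfy
$$
\log_RQ=u+O_u\!\left(\frac{\log m}m\right),\qquad
\log_Rd\le\frac4m+\frac{\log_RQ}{m-u-1}=O_u\!\left(\frac1m\right),
$$
uniformly in $k$. Thus there is a pattern on
$$
n\le Qd^{u+1}\le R^{\,u+O_u((\log m)/m)}
$$
vertices. By Lemma 8, $s'_{k,\ell}(K_t^{(r)})\le n^u\le R^{\,u^2+O_u((\log m)/m)}$. ∎

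**Proof of Theorem 1.** The bound $R^{4+C(\log t)/t}$ is the case $r=3$, $\ell=1$ of Theorem 2. For the explicit bound, take $u=2$ and $m=t-1$. We use $R\le k^{k(m-1)}$ and $k^k\ge k^2\ge4$.

If $m=3$, then Proposition 6 and Lemma 8 give
$$
s_{k,1}(K_4^{(3)})\le\tfrac12(8kR^3)^4=2^{11}k^4R^{12}\le k^{24k}R^4.
$$

If $m\ge4$, then $Q=64k^2m^4R^2$ in Proposition 5. We have
$$
(64m^4)^{1/(m-3)}\le2^{14}\le k^{7k},\qquad k^{2/(m-3)}\le k^k,\qquad R^{2/(m-3)}\le k^{6k}.
$$
Hence $d\le k^{14k}$, and there is a pattern on $n\le64k^{42k+1}m^4R^2$ vertices. By Lemma 8,
$$
s_{k,1}(K_t^{(3)})\le \frac{n^2}2\le2^{11}k^{84k+2}m^8R^4\le k^{100k}t^8R^4. \qquad ∎
$$

**Remark.** As $t\to\infty$, the ratio $\log s_{k,1}(K_t^{(3)})/\log R_k(t-1)$ lies between $2-o(1)$ and $4+o(1)$, uniformly in $k$. We leave open whether it converges and, if so, to which value.
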